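\documentclass[pra,aps,a4paper,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\tw}{\tilde\omega}

\begin{document}

\title{Necessary and sufficient condition for the single-mode description\\ of an atom in a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a two-level system in a multi-mode coherent field can be described by the quantum Rabi model. The error of this description is defined as the largest change of a probability in any experiment of duration $T$ on the atom. We prove that it equals $\min\{1,\Lambda+\Xi\}$ up to absolute constant factors, where $\Lambda$ is the mismatch of the self-energies at the frequency resolution $1/T$ and $\Xi$ is the mismatch of the mean fields. The result holds for every line shape, coupling strength and intensity as soon as $T$ exceeds the inverse mode frequency, and it extends to any number of resolved modes. Earlier error bounds were one-sided. For Gaussian and Lorentzian cavity lines we find the exact order of the error of the best Rabi model. It restricts the photon number from above, whereas a previously proposed condition restricts it from below. A strong-field formula beyond the rotating wave approximation shows that the same loss of accuracy occurs in the free evolution.
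\end{abstract}

\maketitle

\section{Introduction}

The quantum Rabi model replaces the field of a cavity by one oscillator \cite{Larson}. A real cavity has a line of finite width, so the atom is in fact coupled to a continuum. One would like to know, from the parameters of the line and of the field in it, for how long this difference remains unobservable.

Feranchuk, Leonov and Skoromnik \cite{FLS} approached the question by separating a collective mode from the fluctuations around it. They compared the mean interaction energy with an estimate of the fluctuation energy. Their conclusion was that one mode suffices when the energy density exceeds $m_{\rm e}\omega_0^3/(49e_0^2)$, where $\omega_0$ is the cavity frequency and $m_{\rm e}$, $e_0$ are the electron mass and charge. This condition contains neither the observation time nor the linewidth, and it does not bound the error of an observable.

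Related work includes few-mode theories with damping \cite{Garraway,LE,Medina}, a test for multi-mode effects in lossy resonators \cite{Cert}, and convergence guarantees for discretized baths \cite{Woods,Trivedi}. Closest to our subject is the bound of Mascherpa \emph{et al.} \cite{Mascherpa}, proved rigorously by Liu and Lu \cite{LiuLu} and generalized by Huang \emph{et al.} \cite{Huang}. If the correlation function of the field changes by $\delta C$, an atomic observable of unit norm changes by at most
\begin{equation}\label{eq:old}
\exp\Big(4\int_0^T(T-\tau)\,|\delta C(\tau)|\,d\tau\Big)-1 .
\end{equation}
More recently, a distance between self-energies was used to assess chain representations \cite{Chen}. A Lipschitz bound for fermionic baths and lower bounds on the number of exponentials needed to fit a kernel were given in Ref.~\cite{Trowbridge}. To our knowledge, no available result shows that a given mismatch must be visible in the dynamics of the atom at arbitrary coupling. The difficulty is that a strongly coupled field destroys the atomic coherence in which the mismatch would be recorded.

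In this paper we prove such a converse together with a matching upper bound, which makes the applicability condition necessary and sufficient. We use pulse sequences that return the modes of the model to their initial state, as in trapped-ion gates \cite{SM}, and read off the remaining signal as in noise spectroscopy \cite{Paz}. The main step is to show that these special sequences detect the whole mismatch.

In Sec.~\ref{sec:2} we define the error, state the result and prove the upper bound. Section~\ref{sec:3} contains the proof of the converse. In Sec.~\ref{sec:4} we evaluate the condition for a cavity with a finite quality factor, and in Sec.~\ref{sec:5} we treat the free evolution in a strong field.

\section{Two-level system in a multi-mode field and the error of its reduction to the quantum Rabi model}\label{sec:2}

We start from the dipole Hamiltonian ($\hbar=1$)
\begin{equation}
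H=\frac{\epsilon}{2}\sigma_3+\sum_k\omega_ka_k^\dagger a_k+\sigma_1\sum_kM_k(a_k+a_k^\dagger).
\end{equation}
The sums may be integrals. We only require that the measure $\mu=\sum_kM_k^2\delta_{\omega_k}$ on $[0,\infty)$ has a finite total weight $f^2$. The field starts in a coherent state with amplitudes $u_k$. In the interaction picture of the field, a displacement \cite{Mollow} turns this state into the vacuum and the Hamiltonian into
\begin{equation}\label{eq:H}
H(s)=\frac{\epsilon}{2}\sigma_3+\sigma_1[c(s)+\phi(s)],\qquad c(s)=2\re\sum_kM_ku_ke^{-i\omega_ks}.
\end{equation}
The free field $\phi$ has the correlation function and the self-energy
\begin{equation}
\langle\phi(s)\phi(s')\rangle=C(s-s')=\int e^{-i\omega(s-s')}d\mu(\omega),\qquad
\Sigma(z)=\int\frac{d\mu(\omega)}{z-\omega}.
\end{equation}

We compare this field with a model of $K$ undamped modes with frequencies $\tw_j$, couplings $f_j$ and coherent amplitudes $\alpha_j$. For $K=1$ it is the quantum Rabi model. Its spectral measure and mean field are
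\begin{equation}
\tilde\mu=\sum_jf_j^2\delta_{\tw_j},\qquad c_\alpha(s)=2\re\sum_jf_j\alpha_je^{-i\tw_js}.
\end{equation}
We write $\delta\mu=\mu-\tilde\mu$, and similarly $\delta C$ and $\delta\Sigma$.

In an \emph{experiment}, the atom and a finite-dimensional ancilla are prepared in a pure state uncorrelated with the field. The ancilla is not coupled to the field. Atom and ancilla are driven by any piecewise continuous Hamiltonian and finitely many instantaneous pulses, and are measured at time $T$. The error $D$ of the model is the supremum, over all experiments, of the trace distance between the final atom--ancilla states predicted with the true field and with the model. This is the usual operational distance between processes with memory \cite{CDP}. It covers free evolution, echo sequences and, by deferring measurements, feedback.

Let us introduce two quantities that do not involve the dynamics of the atom:
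\begin{align}
\Lambda&=T\sup_{\nu\in\mathbb R}\big|\delta\Sigma(\nu+i/T)\big|,\label{eq:Lambda}\\
\Xi&=\inf_{\gamma\in\mathbb C^K}\Big[\int_0^T|c(s)-c_{\alpha+\gamma}(s)|\,ds+|\gamma|\Big],\label{eq:Xi}
\end{align}
where $|\gamma|$ is the Euclidean norm. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{For every field and every model,}
\begin{equation}\label{eq:upper}
D\le 2\sinh(1)\,\Lambda+\Xi .
\end{equation}
\emph{Suppose that either $K=1$ and $\tw_1T\ge1$, or the $2K$ numbers $\pm\tw_j$ are at least $32\pi/T$ apart. Then}
\begin{equation}\label{eq:lower}
D\ge\kappa\min\{1,\Lambda+\Xi\},
\end{equation}
\emph{where $\kappa>0$ is an absolute constant. In particular, $\kappa$ does not depend on $K$, the couplings, the line shape or the intensity.}

\medskip
Below, $X\lesssim Y$ means that $X$ is at most an absolute constant times $Y$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

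Some condition on the frequencies is needed in Eq.~(\ref{eq:lower}). Suppose each field is one vacuum mode of zero frequency, with the squared couplings $f^2$ and $(1+\zeta)f^2$. Then $\phi$ is a conserved Gaussian variable and $D\lesssim\zeta$ for every $f$, although $\Lambda=\zeta f^2T^2$.

We also note that Eq.~(\ref{eq:old}) admits no converse. Add to any model $n$ modes of weight $\zeta/T^2$ at the frequencies $4\pi2^j/T$, $j=1,\dots,n$. Then $\Lambda\lesssim\zeta$. The lacunary sum $\sum_je^{i2^j\vartheta}$ has mean square $n$ and fourth moment at most $2n^2$, so by H\"older's inequality the integral in Eq.~(\ref{eq:old}) is $\gtrsim\zeta\sqrt n$.

Let us prove Eq.~(\ref{eq:upper}). We first change $\mu$ to $\tilde\mu$ at fixed $c$, by Gaussian interpolation \cite{Price} along the positive measures $\tilde\mu+\lambda\,\delta\mu$, $0\le\lambda\le1$. Let $E(\lambda)$ be the final expectation value of an atom--ancilla observable $O$ with $\|O\|\le1/2$. The trace distance is the supremum of $|E(1)-E(0)|$ over such $O$.

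We expand $E(\lambda)$ in the coupling to $\phi$ and apply Wick's theorem. The term of order $2n$ is bounded by $(2T^2\sup|C_\lambda|)^n/n!$, where $C_\lambda=\tilde C+\lambda\,\delta C$. The series therefore converges for all complex $\lambda$ and may be differentiated term by term. The derivative marks one contraction, and the sum over the unmarked vertices restores the full propagators (this is the first-order term in Refs.~\cite{Mascherpa,LiuLu}).

Let $S(s)$ and $O_T$ be the Heisenberg operators of $\sigma_1$ and $O$ for the field $\lambda$. Two marked vertices on the forward branch give $-\delta C(s-s')\langle O_TS(s)S(s')\rangle$ with $s>s'$. Two on the backward branch give the complex conjugate. One on each branch gives $\delta C(s-s')\langle S(s)O_TS(s')\rangle$. Hence
\begin{equation}
E'(\lambda)=2\re\iint_{s>s'}\delta C(s-s')\,\langle v(s)|w(s')\rangle\,ds\,ds',
\end{equation}
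where $v(s)=[O_T,S(s)]\Psi$, $w(s)=S(s)\Psi$, and $\Psi$ is the initial state. Both vectors have norm at most one.

Since $\int_0^\infty\delta C(\tau)e^{iz\tau}d\tau=i\,\delta\Sigma(z)$, Plancherel's theorem shows that the convolution with $e^{-\tau/T}\delta C(\tau)1_{\tau>0}$ has norm $\Lambda/T$ on vector-valued $L^2$ functions. We apply this to $e^{s/T}v(s)$ and $e^{-s/T}w(s)$. The product of their $L^2[0,T]$ norms is at most $T\sinh1$, so $|E'(\lambda)|\le2\sinh(1)\Lambda$.

Next we replace $c$ by $c_{\alpha+\gamma}$. By Duhamel's formula this changes the state by at most $\int_0^T|c-c_{\alpha+\gamma}|\,ds$. Finally we replace the initial coherent state $\alpha+\gamma$ of the model by $\alpha$. The trace distance between these states is $(1-e^{-|\gamma|^2})^{1/2}\le|\gamma|$. Adding the three contributions proves Eq.~(\ref{eq:upper}).

\section{Necessity of the applicability condition at arbitrary coupling}\label{sec:3}

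We choose units with $T=1$ and write $\hat\eta(\omega)=\int\eta(s)e^{i\omega s}ds$. We may assume $D\le1/4$, and we have to show that $\Xi\lesssim D$ and $\Lambda\lesssim D$.

\emph{Two-path experiment.} We cancel the term $\epsilon\sigma_3/2$ by the control, prepare the atom with $\sigma_1=1$, and put an ancilla qubit in an equal superposition. Pulses $\sigma_3$ conditioned on the ancilla make $\sigma_1$ follow arbitrary step functions $x_0(s),x_1(s)=\pm1$ in the two branches and return to $+1$ at the end.

Each branch displaces the field, and $[\phi(s),\phi(s')]=2i\im C(s-s')$ is a number. With $\eta=(x_0-x_1)/2$ and $\xi=(x_0+x_1)/2$, the overlap of the two field states is exactly the Feynman--Vernon functional \cite{FV}
\begin{equation}
F=\exp\Big[-2\int|\hat\eta|^2d\mu-2i\int\eta c\,ds-4i\iint_{s>s'}\eta(s)\im C(s-s')\,\xi(s')\,ds\,ds'\Big].
\end{equation}
The coherence of the ancilla is $F/2$. If $\tilde F$ denotes the same functional for the model, then
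\begin{equation}\label{eq:FF}
|F-\tilde F|\le2D .
\end{equation}
Step functions with values $\pm1$ are weak-$*$ dense in the unit ball of $L^\infty$. The functionals are weak-$*$ continuous on this ball, because their kernels are square integrable. Thus Eq.~(\ref{eq:FF}) holds for all real $\eta,\xi$ with $|\eta|+|\xi|\le1$.

Suppose in addition that $\int|\hat\eta|^2d\tilde\mu\le1/4$. Then $|F/\tilde F-1|\le2\sqrt e\,D<1$, and the same is true for $(\lambda\eta,\lambda\xi)$ with $0\le\lambda\le1$. The phase difference is continuous in $\lambda$ and vanishes at $\lambda=0$, so it cannot exceed $\arcsin(2\sqrt e\,D)\le 6D$:
\begin{equation}\label{eq:phase}
\Big|2\int\eta\,(c-c_\alpha)\,ds+4\iint_{s>s'}\eta(s)\im\delta C(s-s')\,\xi(s')\,ds\,ds'\Big|\le6D .
\end{equation}

\emph{Mean field.} The expression $N(h)=\inf_\gamma(\|h-c_\gamma\|_1+|\gamma|)$ is a seminorm on real $L^1[0,1]$. It satisfies $N(h)\le\|h\|_1$, $N(c_\gamma)\le|\gamma|$ and $N(c-c_\alpha)=\Xi$. By the Hahn--Banach theorem there is a real $\eta$ with
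\[
|\eta|\le1,\qquad \int\eta\,(c-c_\alpha)\,ds=\Xi,\qquad \Big|\int\eta\,c_\gamma\,ds\Big|\le|\gamma|\quad\text{for all }\gamma .
\]
The last property is equivalent to $\int|\hat\eta|^2d\tilde\mu\le1/4$. Equation (\ref{eq:phase}) with $\xi=0$ now gives $\Xi\le3D$.

\emph{Closed paths.} Let $\Omega=\{\pm\tw_j\}$. We call $\eta$ closed if $\hat\eta=0$ on $\Omega$. For a real closed path $|\tilde F|=1$, however large the couplings are. Equation (\ref{eq:FF}) then gives $\int|\hat\eta|^2d\mu\le2D$. Using Eq.~(\ref{eq:phase}) with $\xi$ and with $-\xi$, we can also bound its second term separately.

It is convenient to introduce an even measure $\mu_{\rm e}$ and an odd measure $m$ on the real line by
\[
\int h\,d\mu_{\rm e}=\int[h(\omega)+h(-\omega)]\,d\mu,\qquad
\int h\,dm=\int[h(\omega)-h(-\omega)]\,d\delta\mu .
\]
Then $\im\delta C(\tau)=\frac i2\int e^{i\omega\tau}dm$. The real and imaginary parts of a closed path are closed. Hence, for every complex closed $\eta$ and every complex $\xi$ on $[0,1]$,
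\begin{align}
\int|\hat\eta|^2d\mu_{\rm e}&\lesssim D\|\eta\|_\infty^2,\label{eq:A}\\
|B(\eta,\xi)|&\lesssim D\|\eta\|_\infty\|\xi\|_\infty,\qquad
B(\eta,\xi)=\int dm(\omega)\iint_{s>s'}\eta(s)\xi(s')e^{i\omega(s-s')}ds\,ds'.\label{eq:B}
\end{align}
It remains to deduce $\Lambda\lesssim D$ from these two inequalities.

\emph{Construction of the paths.} Let $b$ be the symmetric triangular function of unit area on $[0,1/4]$, so that
\[
\hat b(x)=e^{ix/8}\Big(\frac{\sin(x/16)}{x/16}\Big)^2 .
\]
Let $Y$ be either $\Omega$, or $\Omega$ with its point nearest to a given real $\nu$ replaced by $\nu$. By our assumptions, $Y$ consists of two points at least $1$ apart, or its points are at least $16\pi$ apart. The sum $\sum_{y'\ne y}|\hat b(y-y')|$ over $Y$ is at most $|\hat b(1)|<1$ in the first case and at most $1/3$ in the second.

The matrix $\hat b(y-y')$ therefore has an inverse that is bounded on $\ell^1$ by an absolute constant. Consequently, for any numbers $z_y$ there is a function supported in $[0,1/4]$ such that
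\begin{equation}\label{eq:interp}
\beta(s)=b(s)\sum_{y\in Y}d_ye^{-iys},\qquad \hat\beta(y)=z_y\ \ (y\in Y),\qquad\sum_y|d_y|\lesssim\sum_y|z_y| .
\end{equation}
For twice continuously differentiable functions on the real line we use the norm
\[
\|h\|_*=\sum_{n\in\mathbb Z}\max_{[n,n+1]}\big(|h|+|h'|+|h''|\big).
\]
Since $\hat b$ and its derivatives decay as $x^{-2}$, we have $\|\beta\|_\infty+\|\hat\beta\|_*\lesssim\sum_y|z_y|$.

\emph{Spectral weight away from the model frequencies.} Fix $\nu$ and let $y$ be the nearest point of $\Omega$. Choose $\beta$ with $\hat\beta(\nu)=1$ and $\hat\beta=0$ on $\Omega\setminus\{y\}$. As $|\hat\beta'|\lesssim1$, we have $|\hat\beta|\ge1/2$ on an interval of fixed length around $\nu$. For $0\le t\le1/2$ the path $\beta(s)-e^{-iyt}\beta(s-t)$ has the transform $\hat\beta(\omega)(1-e^{i(\omega-y)t})$ and is closed.

We insert this path into Eq.~(\ref{eq:A}), integrate over $t$, and use $\int_0^{1/2}|1-e^{ixt}|^2dt\gtrsim\min(1,x^2)$. Covering an interval of length two by intervals of fixed length, we obtain
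\begin{equation}\label{eq:local}
\sup_\nu\int_{|\omega-\nu|\le1}\min\{1,\operatorname{dist}(\omega,\Omega)^2\}\,d\mu_{\rm e}(\omega)\lesssim D .
\end{equation}
Taylor's formula and summation over unit intervals then give
\begin{equation}\label{eq:double}
\Big|\int h\,dm\Big|\lesssim D\|h\|_*\qquad\text{if }h=h'=0\text{ on }\Omega .
\end{equation}

\emph{Removal of the constraint.} Let $\eta$ and $\xi$ be supported in $[1/4,1]$, with $\eta$ not necessarily closed. We close it by adding the function (\ref{eq:interp}) with $z_y=-\hat\eta(y)$, $y\in\Omega$. This addition precedes $\xi$ in time, so it does not change $B$. Therefore
\begin{equation}\label{eq:open}
|B(\eta,\xi)|\lesssim D\Big(\|\eta\|_\infty+\sum_{y\in\Omega}|\hat\eta(y)|\Big)\|\xi\|_\infty .
\end{equation}

\emph{Weights and positions of the lines.} Fix $y\in\Omega$ and choose $\beta$ with $\hat\beta(y)=1$ and $\hat\beta=0$ on the rest of $\Omega$. For $t=1/4$ and $t=1/2$ take $\xi(s)=\overline{\beta(s-1/4)}$ and $\eta(s)=\beta(s-1/4-t)$. Here $\eta$ comes after $\xi$, so the double integral in $B$ factorizes, and Eq.~(\ref{eq:open}) yields
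\[
\Big|\int h_t\,dm\Big|\lesssim D,\qquad h_t(\omega)=|\hat\beta(\omega)|^2e^{i(\omega-y)t}.
\]
We have $\|h_t\|_*\lesssim1$, $h_t(y)=1$ and $h_t'(y)=a+it$, where $|a|\lesssim1$ does not depend on $t$. At the other points of $\Omega$ the function $h_t$ has double zeros. The combinations
\[
H_y^1=-4i\,(h_{1/2}-h_{1/4}),\qquad H_y^0=h_{1/4}-(a+i/4)H^1_y
\]
satisfy the same bounds. Their value and derivative at $y$ are $(0,1)$ and $(1,0)$ respectively.

For an arbitrary $h$ with $\|h\|_*<\infty$ we apply Eq.~(\ref{eq:double}) to $h-\sum_y[h(y)H_y^0+h'(y)H_y^1]$. The points of $\Omega$ are at least $2$ apart, so $\sum_y(|h(y)|+|h'(y)|)\le\|h\|_*$. It follows that
\begin{equation}\label{eq:smooth}
\Big|\int h\,dm\Big|\lesssim D\|h\|_*\qquad\text{for all }h .
\end{equation}

\emph{Dispersive part.} The kernel $1/(\omega-\nu+i)$ decays too slowly for Eq.~(\ref{eq:smooth}), and one more experiment is needed. Take $\eta(s)=b(s-1/2)e^{-i\nu s}$ and $\xi(s)=e^{i\nu s}1_{[1/4,1]}(s)$. Then $\sum_y|\hat\eta(y)|\lesssim1$ and
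\[
B(\eta,\xi)=\int h(\omega-\nu)\,dm(\omega),\qquad h(x)=\frac{e^{ix/4}\hat b(x)-1}{ix}.
\]
The difference $h(x)-i/(x+i)$ is smooth and decays as $x^{-2}$ together with its derivatives. We combine Eqs.~(\ref{eq:open}) and (\ref{eq:smooth}) and take the complex conjugate. This gives
\begin{equation}\label{eq:G}
|G(z)|\lesssim D,\qquad G(z)=\int\frac{dm(\omega)}{z-\omega}=\delta\Sigma(z)-\int\frac{d\delta\mu(\omega)}{z+\omega},
\end{equation}
on the line $\im z=1$. The function $G$ is analytic above this line and vanishes at infinity. By the maximum principle Eq.~(\ref{eq:G}) holds for all $\im z\ge1$.

\emph{Counter-rotating part.} For $\nu\ge0$ put $R(\nu)=\int(\omega+\nu+i)^{-1}d\delta\mu$ and $r=1+\nu$. Since $G(ir)=-2\int\omega\,(\omega^2+r^2)^{-1}d\delta\mu$, we have
\[
R(\nu)+\tfrac12G(ir)=\int h\,d\delta\mu,\qquad
h(\omega)=\frac1{\omega+\nu+i}-\frac{\omega}{\omega^2+r^2}
=\frac{r^2-\omega(\nu+i)}{(\omega+\nu+i)(\omega^2+r^2)} .
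\]
For $\omega\ge0$ this function and its first two derivatives are $\lesssim r/(r+\omega)^2$.

Let $\chi$ be a fixed smooth cutoff, equal to $0$ for $\omega\le0$ and to $1$ for $\omega\ge1/2$. Then $\|\chi h\|_*\lesssim1$, and $\int\chi h\,d\delta\mu=\int\chi h\,dm$ is $O(D)$ by Eq.~(\ref{eq:smooth}). The remaining integral is $\lesssim\mu([0,1/2])\lesssim D$ by Eq.~(\ref{eq:local}), because all $\tw_j\ge1$. Hence $|R(\nu)|\lesssim D$.

Finally, for $\nu\ge0$,
\[
\delta\Sigma(\nu+i)=G(\nu+i)+R(\nu),\qquad\delta\Sigma(-\nu+i)=-\overline{R(\nu)} .
\]
Thus $\Lambda\lesssim D$, and the theorem is proved.

\section{Collective mode of a cavity with a finite quality factor}\label{sec:4}

The collective mode $A=f^{-1}\sum_kM_ka_k$ has the coupling $f_1=f$. For constant $M_k$ it is the mode of Ref.~\cite{FLS}. With this coupling and any frequency $\tw$, the supremum in Eq.~(\ref{eq:Lambda}) reduces to one integral:
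\begin{equation}\label{eq:L0}
\Lambda_0\le\Lambda\le\sqrt{10}\,\Lambda_0,\qquad
\Lambda_0=T^3\Big|\int\frac{(\omega-\tw)\,d\mu(\omega)}{1+i(\omega-\tw)T}\Big| .
\end{equation}
Indeed, let $T=1$ and $x=\omega-\tw$. Then $\delta\Sigma(\tw+z)=\int x\,d\mu/[z(z-x)]$, and $z=i$ gives the first inequality. For the second we write
\[
\frac{x}{z(z-x)}=\frac1{z^2}\,\frac{x}{1+x^2}+\frac{1+zx}{z^2(z-x)}\,\frac{x^2}{1+x^2}.
\]
For $\im z=1$ the two prefactors are bounded by $1$ and $3$, as $1+zx=1+z^2-z(z-x)$. The integrals of $x/(1+x^2)$ and $x^2/(1+x^2)$ are, up to sign, the real and imaginary parts of the integral in $\Lambda_0$. This proves Eq.~(\ref{eq:L0}).

Let us now optimize over all parameters of the Rabi model. We take $\mu/f^2$ to be a Gaussian with standard deviation $\Delta$ ($p=2$) or a Lorentzian with half-width $\Delta$ ($p=1$). The line is centered at $\omega_0$, restricted to $\omega\ge0$ and normalized, and the quality factor is $Q\asymp\omega_0/\Delta$. The collective mode holds $\bar n$ photons, $u_k=\sqrt{\bar n}\,M_k/f$. We assume that $\Delta T\le1$ and that $\omega_0T$ exceeds a sufficiently large absolute constant.

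\emph{Under these conditions the smallest error over all Rabi models with $\tw T\ge1$ satisfies}
\begin{equation}\label{eq:best}
\inf_{\tw,f_1,\alpha}D\asymp\min\big\{1,\ (\Delta T)^p\,\big(f^2T^2+fT\sqrt{\bar n}\,\big)\big\},
\end{equation}
\emph{and this order is attained at $\tw=\omega_0$, $f_1=f$, $\alpha=\sqrt{\bar n}$.}

For the proof set $T=1$ and $\zeta=\Delta^p$. The weight removed at negative frequencies is $O(\zeta/\omega_0)$. With the envelope $q(s)=e^{-\Delta^2s^2/2}$ or $q(s)=e^{-\Delta s}$, we therefore have for $s\ge0$
\begin{equation}\label{eq:env}
C(s)=f^2\big[q(s)e^{-i\omega_0s}+O(\zeta/\omega_0)\big],\qquad
c(s)=2f\sqrt{\bar n}\,\big[q(s)\cos\omega_0s+O(\zeta/\omega_0)\big].
\end{equation}
For the stated parameters, $\Lambda\le\int_0^\infty e^{-s}|\delta C|\,ds\lesssim f^2\zeta$ and $\Xi\lesssim f\sqrt{\bar n}\,\zeta$. This gives the upper bound.

Now take any Rabi model with $\tw\ge1$ and $D\le1/4$. On one half of the interval $|\omega-\omega_0|\le1$ we have $|\omega-\tw|\ge|\omega-\omega_0|$. The line is symmetric, so Eq.~(\ref{eq:local}) gives
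\[
D\gtrsim\int_{|\omega-\omega_0|\le1}(\omega-\omega_0)^2d\mu\gtrsim f^2\zeta .
\]
To obtain $\Xi\gtrsim f\sqrt{\bar n}\,\zeta$ it suffices to show that $v_0=q(s)\cos\omega_0s$ is at an $L^1$ distance $\gtrsim\zeta$ from every sinusoid $v$ of frequency $\tw$. The remainder in Eq.~(\ref{eq:env}) is then negligible for large $\omega_0$. We may assume $\|v-v_0\|_1\le1$, so that $\|v\|_\infty\lesssim1$.

Put $t=\pi/(2\omega_0)\le1/8$ and consider the Teager energy \cite{Kaiser}, $\mathcal E[v](s)=v(s)^2-v(s+t)v(s-t)$. It is constant for a sinusoid, whereas
\[
\mathcal E[v_0](s)=q(s)^2\big(\cos^2\omega_0s+\varkappa\sin^2\omega_0s\big),
\]
with $\varkappa=e^{-\Delta^2t^2}$ for the Gaussian and $\varkappa=1$ for the Lorentzian. Let $\tau\in[1/4,1/2]$ be a multiple of $\pi/\omega_0$. Then $\mathcal E[v_0](s)-\mathcal E[v_0](s+\tau)\gtrsim\zeta$ for $s\in[1/8,3/8]$. Integration gives
\[
\zeta\lesssim\|\mathcal E[v_0]-\mathcal E[v]\|_{L^1[1/8,7/8]}\lesssim\|v_0-v\|_1,
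\]
which completes the proof of Eq.~(\ref{eq:best}).

For these two lines the upper bound could also be obtained from Eq.~(\ref{eq:old}) and Duhamel's formula. The new information is that no choice of parameters does better. Within the stated range, \emph{an accurate single-mode description exists if and only if}
\begin{equation}\label{eq:crit}
f^2\Delta^pT^{p+2}\ll1\qquad\text{and}\qquad f\sqrt{\bar n}\,\Delta^pT^{p+1}\ll1 .
\end{equation}
The first inequality does not involve the intensity, and the second limits it from above. At the revival time $T=2\pi\sqrt{\bar n}/f$ the Lorentzian line gives $\Delta\bar n^{3/2}\ll f$. This agrees with the known scale on which damping destroys revivals \cite{GB}.

\section{Strong-field evolution beyond the rotating wave approximation}\label{sec:5}

The lower bound (\ref{eq:lower}) allows pulses on the atom. Let us show that a high intensity spoils the single-mode description even without them. The atom starts in the state $\sigma_3=-1$, and $W(t)=\langle\sigma_3\rangle$. We define
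\[
\theta(t)=\int_0^tc\,ds,\qquad\Gamma(t)=4\int\frac{1-\cos\omega t}{\omega^2}\,d\mu,\qquad
J(t)=\sup_{t'\le t}\Big|\int_0^{t'}e^{2i\theta(s)}ds\Big| .
\]
Then, for any line shape,
\begin{equation}\label{eq:W}
\big|W(t)+e^{-\Gamma(t)}\cos2\theta(t)\big|\le|\epsilon|\,(1+|\epsilon|t/2)\,(1+2ft+2f^2t^2)\,J(t).
\end{equation}

For $\epsilon=0$ the propagator of Eq.~(\ref{eq:H}) is $\exp[-i\sigma_1(\theta+\Phi)]$ up to a scalar phase, where $\Phi(t)=\int_0^t\phi\,ds$. It gives $W=-e^{-\Gamma}\cos2\theta$ exactly. In the corresponding interaction picture the remaining term is $V=\frac\epsilon2\sigma_3\exp[-2i\sigma_1(\theta+\Phi)]$, with a propagator $U(t,s)$.

Let $\Psi$ be the initial state and $X(t)=\int_0^tV(s)\Psi\,ds$. An integration by parts, as in Ref.~\cite{Burgarth}, gives
\[
U(t,0)\Psi-\Psi=-iX(t)-\int_0^tU(t,s)V(s)X(s)\,ds .
\]
The norm of this vector is at most $(1+|\epsilon|t/2)\sup_{s\le t}\|X(s)\|$.

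In the sectors $\sigma_1=\pm1$, the vector $e^{\mp2i\Phi(s)}|0\rangle$ is a coherent state whose amplitude moves with the speed $2f$ and has norm at most $2fs$. The time derivative of this state thus has norm at most $2f(1+2fs)$. A second integration by parts gives $\|X(t)\|\le\frac{|\epsilon|}2J(t)(1+2ft+2f^2t^2)$. Since $W$ changes by at most twice the change of the state, Eq.~(\ref{eq:W}) follows.

For one mode of unit frequency and real $\alpha$ we have $\theta=2f\alpha\sin t$. Van der Corput's lemma gives $J\lesssim(1+t)(f\alpha)^{-1/2}$ for $f\alpha\ge1$. Hence, at fixed $\epsilon$, $f$ and $t$,
\begin{equation}
W(t)=-e^{-4f^2(1-\cos t)}\cos(4f\alpha\sin t)+O\big((f\alpha)^{-1/2}\big).
\end{equation}
This supplies an error bound for the strong-field formula of Ref.~\cite{FLS}. It also restores the envelope omitted there, which is familiar from the case $\epsilon=0$ \cite{Casanova}.

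Now multiply the amplitudes $u_k$ of the field and the amplitude $\alpha$ of a Rabi model by $\lambda\to\infty$, keeping all other parameters fixed and $f_1\alpha\ne0$. Suppose that $c$ is analytic in time and is not of the form $c_\gamma$. This is the case for the Gaussian wave packet of Ref.~\cite{FLS}. The functions $c$, $c_\alpha$ and $c\pm c_\alpha$ then have isolated zeros.

By the Riemann--Lebesgue lemma, $J\to0$ for both fields, and the integrals of all oscillating terms in the squared difference of the two cosines tend to zero. Denoting the Rabi quantities by a tilde, we obtain
\begin{equation}
\lim_{\lambda\to\infty}\int_0^T(W-\tilde W)^2dt=\frac12\int_0^T\big(e^{-2\Gamma}+e^{-2\tilde\Gamma}\big)dt>0 .
\end{equation}
The true population difference and its single-mode prediction become uncorrelated. A lower bound on the energy density therefore cannot guarantee the accuracy of the Rabi dynamics.

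\section{Conclusion}

We have shown that the error made by replacing a multi-mode coherent field with one oscillator, or with any number of resolved oscillators, is
\[
D\asymp\min\{1,\Lambda+\Xi\}
\]
at every coupling strength. Both quantities are computed from the free field alone. For a Gaussian ($p=2$) or Lorentzian ($p=1$) cavity line, the best Rabi model has an error of the order
\[
\min\big\{1,(\Delta T)^p\big(f^2T^2+fT\sqrt{\bar n}\,\big)\big\}.
\]
The critical energy density of Ref.~\cite{FLS} is thus replaced by the two conditions (\ref{eq:crit}), which involve the linewidth and the observation time and restrict the photon number from above.

The lower bound refers to the most sensitive experiment, with no limit on the speed of the pulses, so a particular observable may be reproduced for a longer time. We have not optimized the constants $\kappa$ and $32\pi$. The converse for damped or unresolved model modes is not covered by our proof.

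\end{document}
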